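\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gr}{\mathrm{Gr}}

\title[Noether--Lefschetz maximal varieties]{$K3$ Surfaces and Gushel--Mukai Fourfolds in every Noether--Lefschetz Divisor}
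\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Noether--Lefschetz divisors in the moduli space of cubic fourfolds are known to have a point in common. Here we decide when the same holds for projective $K3$ surfaces and for Gushel--Mukai fourfolds. Namely, we show that the Noether--Lefschetz divisors of smooth $K3$ surfaces of degree $2n$ in $\bP^{n+1}$ have a common point exactly when $2n$ is $4$, $6$, $8$, $10$, $18$ or $20$. In particular, one smooth quartic surface lies in every component of the classical Noether--Lefschetz locus. In all other degrees, there are two or three divisors whose intersection is already empty. We also show that there are smooth Gushel--Mukai fourfolds in every Noether--Lefschetz divisor. Each non-empty intersection has codimension $4$ or $5$.
\end{abstract}

\maketitle

\section{Introduction}

A very general quartic surface in $\bP^3$ has Picard group generated by the hyperplane class. The smooth quartics with a larger Picard group form the Noether--Lefschetz locus, a dense union of countably many irreducible divisors (see \cite{MP}). The picture is the same for other families whose Hodge structure is of $K3$ type, such as $K3$ surfaces of higher degree, cubic fourfolds \cite{Has} and Gushel--Mukai fourfolds \cite{DIM}. Each divisor is described by the presence of one extra Hodge class. The way the divisors meet is more delicate, since two such classes can combine to give a class that no smooth member of the family carries.

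For cubic fourfolds the divisors meet as much as possible. Yang and Yu \cite{YY} proved that the intersection of all of them is non-empty, of dimension between $13$ and $16$. Marquand \cite{Mar} named the cubics in this intersection \textit{Hassett maximal}, and showed that they include a $10$-dimensional family with an involution. Gal and Nuer \cite{GN} described a component of dimension $16$. For Gushel--Mukai fourfolds, Debarre, Iliev and Manivel \cite{DIM} classified the Noether--Lefschetz divisors and constructed members of individual ones. To our knowledge, it was not known whether the common intersection is empty, either for these fourfolds or for embedded $K3$ surfaces.

The aim of this paper is to answer the question in both cases.

\begin{definition}
A member of one of the above families is \textbf{Noether--Lefschetz maximal} if it belongs to every Noether--Lefschetz divisor of the family.
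\end{definition}

For $n\geq 2$, let $\calF_{2n}$ be the $19$-dimensional moduli space of pairs $(S,H)$, where $S$ is a complex $K3$ surface and $H$ is a primitive very ample class with $H^2=2n$. Thus $S$ is a smooth surface of degree $2n$ in $\bP^{n+1}$. Our first result is the following classification.

\begin{theorem}\label{mainK3}
Let $\calZ_{2n}\subset\calF_{2n}$ be the locus of Noether--Lefschetz maximal surfaces. Then:
\begin{enumerate}
\item if $2n\in\{4,6,8,10,18\}$, the locus $\calZ_{2n}$ is non-empty, of dimension $14$ or $15$;
\item if $2n=20$, the locus $\calZ_{2n}$ is non-empty, of dimension $15$;
\item in every other degree $\calZ_{2n}$ is empty. More precisely, there are two or three Noether--Lefschetz divisors in $\calF_{2n}$ with no common point.
\end{enumerate}
\end{theorem}

Note that maximal surfaces disappear in degrees $12$, $14$ and $16$, and return in degrees $18$ and $20$. The gap comes from sextic curves of genus $2$. In those three degrees they cannot lie on the same smooth surface as a plane cubic, whereas from degree $18$ on they no longer define a divisor. In degree $4$ the theorem reads as follows.

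\begin{corollary}
There is a smooth quartic surface in $\bP^3$ that belongs to every irreducible component of the Noether--Lefschetz locus. Such quartics depend on at least $14$ moduli.
\end{corollary}

The Noether--Lefschetz divisors of Gushel--Mukai fourfolds are indexed by a discriminant $d\geq 10$. The period space contains one such divisor for each $d\equiv 0 \bmod 4$, and two for each $d\equiv 2\bmod 8$ (\S\ref{GMperiods}). Our next result shows that these fourfolds behave like cubics.

\begin{theorem}\label{mainGM}
There exist smooth Noether--Lefschetz maximal Gushel--Mukai fourfolds. They form a locus of dimension $19$ or $20$ in the $24$-dimensional moduli stack.
\end{theorem}

\begin{remark}
Apart from $K3$ surfaces of degree $20$, we do not decide between the two possible dimensions. The larger value occurs exactly when there is a quaternary form that primitively represents all the required discriminants and none of the forbidden ones.
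\end{remark}

As in \cite{YY} and \cite{Mar}, we prove existence by finding a lattice whose discriminants are controlled by a classical theorem on sums of squares. The upper bound on the dimension also follows the idea of \cite{YY}. Two features are new. First, a divisor is no longer determined by its discriminant, and we must prescribe a class in the discriminant group as well. For $K3$ surfaces we do this in all degrees at once, using a pencil of plane cubics. Second, for Gushel--Mukai fourfolds we must show that our period points come from smooth fourfolds. We do this by passing through $K3$ surfaces of degree $10$.

\subsection*{Structure of the paper}
In \S\ref{prelims} we fix notation for the Noether--Lefschetz divisors and recall the period maps. In \S\ref{obstructions} we prove part (3) of Theorem \ref{mainK3}. In \S\ref{construction} we construct the Picard lattices of maximal surfaces and complete the proof. Theorem \ref{mainGM} is proved in \S\ref{GM}. The facts on quadratic forms that we use are collected in Appendix \ref{appendix}.

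\section{Preliminaries}\label{prelims}

In this section we translate both problems into lattice theory. In \S\ref{K3divisors} we index the Noether--Lefschetz divisors of $\calF_{2n}$, and in \S\ref{veryample} we recall which Picard lattices occur. The corresponding notions for Gushel--Mukai fourfolds are reviewed in \S\ref{GMperiods}. We work over $\bC$. Root lattices are positive definite, and $U$ is the hyperbolic plane.

\subsection{Noether--Lefschetz divisors for $K3$ surfaces}\label{K3divisors}

Let $P$ be an even lattice of signature $(1,\rho-1)$, and $H\in P$ a primitive class with $H^2=2n\geq 4$. For $D,D'\in P$ we set
\[\Delta(D,D'):=(H\cdot D)(H\cdot D')-2n\,(D\cdot D'),\qquad \Delta(D):=\Delta(D,D).\]
This descends to a positive definite form on $P/\bZ H$.

\begin{definition}
A \textbf{labeling of type $(a,k)$} is a class $D\in P$ with $H\cdot D=a$ and $D^2=2k$, such that $\bZ H+\bZ D$ is a saturated sublattice of rank $2$. We denote by $\calN_{a,k}\subset\calF_{2n}$ the locus of surfaces whose Picard lattice has a labeling of type $(a,k)$.
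\end{definition}

A labeling has $\Delta(D)=a^2-4nk>0$. Replacing $D$ by $\pm D+tH$ does not change the locus, and so we can always assume $0\leq a\leq n$. We call such a type \textit{reduced}.

The projection of a labeling to the dual of $H^\perp\subset H^2(S,\bZ)$ is a primitive vector. Its square and its class in the discriminant group depend only on $(a,k)$. By Eichler's criterion (Lemma \ref{eichler}), each non-empty $\calN_{a,k}$ is therefore an irreducible divisor. These are the Noether--Lefschetz divisors of $\calF_{2n}$; compare \cite{MP}.

\subsection{Very ampleness}\label{veryample}

\begin{definition}
A class $C\in P$ is \textbf{bad} if $(H\cdot C,\,C^2)$ is one of
\[(0,-2),\qquad (1,0),\qquad (2,0).\]
The pair $(P,H)$ is \textbf{admissible} if $P$ contains no bad class.
\end{definition}

In these three cases $\Delta(C)$ equals $4n$, $1$ and $4$ respectively.

\begin{proposition}\label{realize}
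If $(S,H)\in\calF_{2n}$, then $(\Pic(S),H)$ is admissible. Conversely, an admissible pair $(P,H)$ of rank $\rho\leq 10$ is the polarized Picard lattice of the very general member of a family of dimension $20-\rho$ in $\calF_{2n}$.
\end{proposition}

\begin{proof}
By Saint-Donat \cite{SD}, a primitive nef class of square at least $4$ is very ample if and only if there is no bad class. By \cite[Corollary 2.9]{Mor}, every even lattice of signature $(1,\rho-1)$ with $\rho\leq 10$ is the Picard lattice of a $K3$ surface, and such surfaces have $20-\rho$ moduli. After a change of sign and reflections in $(-2)$-classes, $H$ is nef.
\end{proof}

In particular, $\calN_{a,k}$ is non-empty if and only if the rank $2$ lattice $\bZ H+\bZ D$ of that type is admissible. We will need three instances.

\begin{lemma}\label{nonempty}
The locus $\calN_{a,k}$ is non-empty in the following cases:
\begin{enumerate}
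\item $k=0$ and $a\geq 3$;
\item $a=0$ and $k\leq -2$;
\item $(a,k)=(6,1)$ and $n\in\{6,7,8\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $C=xH+yD$ is bad, so that $y^2(a^2-4nk)\in\{1,4,4n\}$.

In case (1) the values $1$ and $4$ are impossible, and so $H\cdot C=0$. Then $ay=-2nx$, which gives $C^2=-2nx^2\neq -2$.

In case (2) the left hand side is either zero or at least $8n$.

In case (3) it equals $4y^2(9-n)$. This is never $1$, and it is not $4n$ because $n/(9-n)$ is not a square. It equals $4$ only if $n=8$ and $y=\pm1$. But then $H\cdot C\equiv\pm 6\bmod 16$, and so $H\cdot C\neq 2$.
\end{proof}

\subsection{The period map for Gushel--Mukai fourfolds}\label{GMperiods}

Let $V_5$ be a $5$-dimensional vector space, and $C\Gr\subset\bP^{10}$ the cone over $\Gr(2,V_5)\subset\bP^9$. A \textit{Gushel--Mukai variety} of dimension $m$ is a smooth intersection $C\Gr\cap\bP^{m+4}\cap Q$ of dimension $m$, where $Q$ is a quadric. We denote by $\calM$ the moduli stack of Gushel--Mukai fourfolds. It is smooth of dimension $24$.

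We recall the following from \cite[\S\S4--6]{DIM}. For $X\in\calM$, the vanishing lattice $H^4(X,\bZ)_{van}$ is the orthogonal complement of the classes coming from the Grassmannian. It is isomorphic to
\[\Lambda:=E_8^2\oplus U^2\oplus\bZ e_1\oplus\bZ e_2,\qquad e_1^2=e_2^2=2,\]
and carries a Hodge structure with Hodge numbers $(0,1,20,1,0)$. This defines a period map $\wp:\calM\to\calD$, where $\calD$ is the quotient of the $20$-dimensional period domain by the isometries acting trivially on $\Lambda^*/\Lambda$. The local period map is a submersion.

Put $\varepsilon_i:=e_i/2$, so that $\Lambda^*/\Lambda=\{0,\varepsilon_1,\varepsilon_2,\varepsilon_1+\varepsilon_2\}$. For $v\in\Lambda^*$ we define the \textit{discriminant} $d(v):=4v^2$. A primitive vector $v\in\Lambda^*$ with $d=d(v)>0$ determines an irreducible divisor in $\calD$, the image of $v^\perp$. There are two possibilities:
\begin{enumerate}
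\item $d\equiv 0\bmod 4$, and the divisor $\calD_d$ depends only on $d$;
\item $d\equiv 2\bmod 8$, and there are two divisors, according to whether $v$ is congruent to $\varepsilon_1$ or to $\varepsilon_2$ modulo $\Lambda$. We write $\calD_d$ for their union.
\end{enumerate}
The image of $\wp$ does not meet $\calD_2\cup\calD_4\cup\calD_8$ (\cite{OG15}, \cite{DK19}). The Noether--Lefschetz divisors of $\calM$ are the preimages of the remaining divisors.

Let $N(X)$ be the positive definite lattice of Hodge classes in $H^4(X,\bZ)_{van}^*$. Then $X$ is Noether--Lefschetz maximal if $N(X)$ contains a primitive vector of each kind above with $d\geq 10$. This condition only depends on $H^4(X,\bZ)_{van}$ up to Hodge isometry.

\section{Obstructions from plane cubics}\label{obstructions}

In this section we prove part (3) of Theorem \ref{mainK3}. A maximal surface belongs to $\calN_{3,0}$, the divisor of surfaces containing a plane cubic. We use the Hodge index theorem to determine how this cubic meets other curves of low degree.

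\begin{lemma}\label{isotropic}
Let $E,F\in P$ be labelings of types $(a,0)$ and $(b,0)$, with $0<a<b$. Then $1\leq E\cdot F\leq ab/n$.
\end{lemma}

\begin{proof}
Let $m=E\cdot F$. The Cauchy--Schwarz inequality for $\Delta$ reads $|ab-2nm|\leq ab$, that is $0\leq m\leq ab/n$. If $m=0$, then $bE-aF$ is isotropic and orthogonal to $H$, hence zero. This is impossible, since $E$ and $F$ are primitive and $a\neq b$.
\end{proof}

\begin{proposition}\label{empty}
The following intersections in $\calF_{2n}$ are empty:
\begin{enumerate}
\item $\calN_{3,0}\cap\calN_{4,0}$, if $n\geq 12$;
\item $\calN_{3,0}\cap\calN_{4,0}\cap\calN_{7,0}$, if $n=11$;
\item $\calN_{3,0}\cap\calN_{6,1}$, if $n\in\{6,7,8\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $(S,H)$ belongs to the intersection, and let $E$ be a labeling of type $(3,0)$.

In cases (1) and (2), let $F$ be a labeling of type $(4,0)$. By Lemma \ref{isotropic} we have $n\leq 12$ and $E\cdot F=1$. Thus $E$ and $F$ span a copy of $U$, whose orthogonal complement is negative definite. We can write
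\[H=4E+3F+h,\qquad h\in U^\perp,\quad h^2=2n-24.\]
If $n=12$ then $h=0$, and $3F=H-4E$ shows that $\bZ H+\bZ E$ is not saturated. This proves (1).

Let $n=11$, so that $h^2=-2$, and let $G$ be a labeling of type $(7,0)$. Lemma \ref{isotropic} gives $E\cdot G=1$ and $F\cdot G\in\{1,2\}$. If $F\cdot G=1$, then $G-E-F$ has degree $0$ and square $-2$, and so is bad. If $F\cdot G=2$, then $w:=G-2E-F$ lies in $U^\perp$, with $w^2=-4$ and $h\cdot w=H\cdot w=-3$. Hence $(h\cdot w)^2=9>8=h^2w^2$, which cannot happen in a definite lattice. This proves (2).

In case (3), let $D$ be a labeling of type $(6,1)$, and $m=D\cdot E$. The Cauchy--Schwarz inequality for $\Delta$ gives
\[(18-2nm)^2\leq 9(36-4n).\]
Therefore $m=1$, or else $n=6$ and $m=2$. In the latter case we replace $D$ by $H-D$, which has the same type and meets $E$ once. Now $D-2E$ has degree $0$ and square $-2$, again a bad class.
\end{proof}

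By Lemma \ref{nonempty}, all of the divisors in Proposition \ref{empty} are non-empty. Part (3) of Theorem \ref{mainK3} follows.

\begin{remark}
It is essential to take $H$ very ample. If we only ask for $H$ to be ample, the types $(1,0)$ and $(2,0)$ also occur, and they are never compatible for $n\geq 2$. Indeed, Lemma \ref{isotropic} forces $n=2$ and $E\cdot F=1$. Then $H=2E+F$, and $\bZ H+\bZ F$ is not saturated.
\end{remark}

\section{Picard lattices of maximal $K3$ surfaces}\label{construction}

In this section we construct maximal surfaces for $n\in\{2,3,4,5,9,10\}$. The strategy is to sort the types $(a,k)$ by the single integer $a-3k$. In \S\ref{smalltypes} we show that, in these degrees, every divisor other than $\calN_{3,0}$ has $a-3k\geq 4$. In \S\ref{pencil} we show that one vector in the frame of a pencil of plane cubics produces all the types with a given value of $a-3k$. We exhibit suitable frames in \S\ref{frames}, and conclude in \S\ref{proofK3}.

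\subsection{The types with $a-3k\leq 3$}\label{smalltypes}

\begin{lemma}\label{small}
Let $n\in\{2,3,4,5,9,10\}$, and let $(a,k)$ be a reduced type such that $\calN_{a,k}$ is non-empty. Then either $(a,k)=(3,0)$ or $a-3k\geq 4$.
\end{lemma}

\begin{proof}
Suppose that $a-3k\leq 3$, and let $D$ be a labeling of this type. Since $a\geq 0$ we have $k\geq -1$. If $k=-1$ then $a=0$, and $D$ is bad. If $k=0$ then $1\leq a\leq 3$, and $D$ is bad unless $a=3$.

Now let $k\geq 1$. From $4nk<a^2\leq na$ we obtain $4k<a\leq 3k+3$, as well as $a\leq n<a^2/4k$. The solutions are:
\[(5,1)\text{ with } n=5,6;\qquad (6,1)\text{ with } n=6,7,8;\qquad (9,2)\text{ with } n=9,10.\]
For our values of $n$, the class $H-2D$ is bad. Indeed, it has degree $0$ and square $-2$ if $n=5$ or $9$, and it has degree $2$ and square $0$ if $n=10$.
\end{proof}

\subsection{A pencil of plane cubics}\label{pencil}

Let $W$ be an even positive definite lattice with pairing $(\,,\,)$, and write $q(w):=(w,w)/2$. A \textit{root} is a vector with $q(w)=1$. Given $h\in W$, we define
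\[j(w):=3q(w)-(h,w),\qquad\text{so that}\qquad q(h-3w)=q(h)+3j(w).\]

\begin{definition}\label{frame}
The pair $(W,h)$ is a \textbf{universal frame} of degree $2n$ if $q(h)=12-n$ and:
\begin{enumerate}
\item $j(w)\geq 0$ for all $w\in W$;
\item $(h,w)$ is not divisible by $3$ for any root $w$;
\item every integer $m\geq 0$ equals $j(w)$ for some $w\in W$ with $h-3w$ primitive.
\end{enumerate}
\end{definition}

Let $E,F$ be a basis of $U$ with $E^2=F^2=0$ and $E\cdot F=1$. To a universal frame we associate
\[P:=U\oplus W(-1),\qquad H:=4E+3F+h.\]
The class $H$ is primitive, with $H^2=2n$ and $H\cdot E=3$. For $C\in P$ we put $\mu(C):=H\cdot C-\tfrac32C^2$; for a class of type $(a,k)$ this is $a-3k$. A class with $C\cdot E=1$ has the form $C=xE+F+w$, and then
\begin{equation}\label{mu}
\tfrac12C^2=x-q(w),\qquad H\cdot C=3x+4-(h,w),\qquad \mu(C)=4+j(w).
\end{equation}

\begin{proposition}\label{admissible}
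The pair $(P,H)$ is admissible.
\end{proposition}

\begin{proof}
Suppose that $C$ is bad, and write $H\cdot C=a$, $C^2=2k$.

First assume that $C\cdot E$ is not divisible by $3$. Then there are $\epsilon=\pm1$ and $t\in\bZ$ such that $C':=\epsilon C+tH$ satisfies $C'\cdot E=1$. By (\ref{mu}) and condition (1), we have $\mu(C')\geq 4$. On the other hand,
\[\mu(C')=\epsilon a(1-3t)-3k-nt(3t-2).\]
For every integer $t$ we have $t(3t-2)\geq 0$ and $|1-3t|\leq 1+t(3t-2)$. If $(a,k)=(0,-1)$, this gives $\mu(C')\leq 3$. If $k=0$ and $a\in\{1,2\}$, it gives $\mu(C')\leq 2$, since $n\geq 2$. In both cases we have a contradiction.

Now assume that $C\cdot E$ is divisible by $3$. Then some $C':=C+tH$ is orthogonal to $E$, say $C'=xE+w$ with $w\in W$. The lattice $\bZ H+\bZ E$ has no bad class by Lemma \ref{nonempty}(1), and so $w\neq 0$. We have
\[4n\geq\Delta(C)=\Delta(C')=(H\cdot C')^2+4n\,q(w).\]
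Thus $w$ is a root and $0=H\cdot C'=3x-(h,w)$. This contradicts condition (2).
\end{proof}

\begin{proposition}\label{labelings}
The lattice $P$ has a labeling of type $(3,0)$, and a labeling of type $(a,k)$ whenever $a-3k\geq 4$.
\end{proposition}

\begin{proof}
By condition (3) we have $h\notin 3W$. Hence $H-4E=3F+h$ is primitive in $\bZ F\oplus W$, and $E$ is a labeling of type $(3,0)$.

Let $a-3k\geq 4$. Choose $w$ with $j(w)=a-3k-4$ and $h-3w$ primitive, and set
\[D:=xE+F+w,\qquad x:=k+q(w).\]
By (\ref{mu}) we have $D^2=2k$ and $H\cdot D=a$. Since $D\cdot E=1$, the group $P$ is the direct sum of $\bZ D$ and $E^\perp$. The class
\[H-3D=(4-3x)E+(h-3w)\]
is a primitive element of $E^\perp$. It follows that $\bZ H+\bZ D$ is saturated of rank $2$.
\end{proof}

\subsection{Existence of universal frames}\label{frames}

\begin{lemma}\label{rank4}
For $2\leq n\leq 9$ there is a universal frame of degree $2n$ and rank $4$.
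\end{lemma}

\begin{proof}
Let $c:=12-n\geq 3$, and let $W$ have basis $h,g_1,g_2,g_3$ and Gram matrix
\[\begin{pmatrix}2c&1&1&2\\ 1&2&0&0\\ 1&0&2&0\\ 2&0&0&2\end{pmatrix}.\]
For $w=sh+xg_1+yg_2+zg_3$ we have
\begin{equation}\label{squares}
(w,w)=(2c-3)s^2+2\left(x+\tfrac s2\right)^2+2\left(y+\tfrac s2\right)^2+2(z+s)^2.
\end{equation}
Thus $W$ is positive definite. Since $2c-3\geq 3$, its roots are the $\pm g_i$, and condition (2) holds.

If $s\neq 0$, the coefficient of $h$ in $h-3w$ has absolute value at least $2$. By (\ref{squares}) we get $2q(h-3w)\geq 4(2c-3)\geq 2c$, and so $j(w)\geq 0$. If $s=0$, then
\[j(w)=x(3x-1)+y(3y-1)+z(3z-2)\geq 0.\]
This proves condition (1).

When $s=0$ the vector $h-3w$ is primitive. It remains to see that the last sum takes every value $m\geq 0$. Sums of this kind were studied by Sun \cite{Sun}; we include the short argument. The equation $j(w)=m$ is equivalent to
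\[12m+6=(6x-1)^2+(6y-1)^2+(6z-2)^2.\]
By Lemma \ref{threesquares}, we can write $12m+6=A^2+B^2+C^2$ with $\gcd(A,B,C)=1$. Reducing modulo $4$, exactly two of these integers are odd, say $A$ and $B$. Reducing modulo $3$, either all or none of them are divisible by $3$, and so none are. After changing signs we have $A\equiv B\equiv -1$ and $C\equiv -2\bmod 6$, as required.
\end{proof}

\begin{lemma}\label{rank3}
There is a universal frame of degree $20$ and rank $3$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. We take
\[W:=\bZ[\omega]\oplus\bZ\cong A_2\oplus A_1,\qquad q(\alpha,z)=|\alpha|^2+z^2,\qquad h:=(1,1).\]
Then $q(h)=2$. Both coordinates of $h-3w$ are non-zero, so $q(h-3w)\geq 2$ and condition (1) holds. The roots are $(\pm\omega^i,0)$ and $(0,\pm1)$. Their products with $h$ are $\pm1$ or $\pm2$, which gives condition (2).

Let $m\geq 0$. By Lemma \ref{eisenstein} there is a primitive vector $(\alpha,z)$ with $|\alpha|^2+z^2=3m+2$. Each summand is $0$ or $1$ modulo $3$, so both are prime to $3$. The six units of $\bZ[\omega]$ map bijectively onto $(\bZ[\omega]/3)^\times$. After multiplying $\alpha$ and $z$ by units, we therefore have $(\alpha,z)=h-3w$ for some $w\in W$. This $w$ has $j(w)=m$.
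\end{proof}

\subsection{Proof of Theorem \ref{mainK3}}\label{proofK3}

Part (3) was proved in \S\ref{obstructions}. Let $n\in\{2,3,4,5,9,10\}$, and let $(P,H)$ be associated to the frame of Lemma \ref{rank4}, or of Lemma \ref{rank3} if $n=10$. It has rank $6$, respectively $5$. By Propositions \ref{admissible} and \ref{realize}, it is the Picard lattice of the very general member of a family in $\calF_{2n}$ of dimension $14$, respectively $15$. By Lemma \ref{small} and Proposition \ref{labelings}, this family is contained in the closed subset $\calZ_{2n}$.

For the upper bound, let $(S,H)\in\calZ_{2n}$. By Lemma \ref{nonempty}(2), the form $\Delta$ on $\Pic(S)/\bZ H$ primitively represents $4nk$ for all $k\geq 2$. By Lemma \ref{lowrank}, this lattice has rank at least $4$, so $S$ has Picard rank at least $5$. Such surfaces form a countable union of subvarieties of dimension at most $15$, and so $\dim\calZ_{2n}\leq 15$. \qed

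\section{Gushel--Mukai fourfolds}\label{GM}

In this section we prove Theorem \ref{mainGM}. In \S\ref{latticeN} we find a sublattice $N\subset\Lambda^*$ of rank $5$ containing a vector of every required kind. In \S\ref{discten} we show that the corresponding periods come from smooth fourfolds, and we conclude in \S\ref{proofGM}.

\subsection{The lattice $N$}\label{latticeN}

In the first summand $E_8$ of $\Lambda$, let $r_0,r_1,r_2,r_3$ be the simple roots forming the subdiagram $D_4$, with $r_0$ the central node. Let $r_4$ be a simple root of the second summand. We define $N\subset\Lambda^*$ to be the span of
\begin{gather*}
m_1:=\varepsilon_1+\varepsilon_2+r_0,\qquad m_2:=\varepsilon_1-\varepsilon_2+r_2,\qquad m_3:=-\varepsilon_1+\varepsilon_2+r_3,\\
u:=\varepsilon_1-r_1,\qquad w:=\varepsilon_1+\varepsilon_2+r_4.
\end{gather*}
The $r_i$ are part of a basis of $E_8^2$, and so $N$ is saturated of rank $5$.

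\begin{proposition}\label{universalN}
The lattice $N$ has the following properties:
\begin{enumerate}
\item every non-zero $v\in N$ has $d(v)\geq 10$;
\item for every $d\geq 10$ with $d\equiv 2\bmod 8$, and for $i=1,2$, there is a primitive $v\in N$ with $d(v)=d$ and $v\equiv\varepsilon_i\bmod\Lambda$;
\item for every $d\geq 12$ with $d\equiv 0\bmod 4$, there is a primitive $v\in N$ with $d(v)=d$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the basis $m_1,m_2,m_3,u,w$, the Gram matrix of the form $d$ is
\[\begin{pmatrix}12&-4&-4&6&4\\ -4&12&-4&2&0\\ -4&-4&12&-2&0\\ 6&2&-2&10&2\\ 4&0&0&2&12\end{pmatrix}.\]
Let $Y:N\to\bZ^3$ be the linear map sending this basis to
\[(2,2,2),\quad (2,-2,-2),\quad (-2,2,-2),\quad (2,1,0),\quad (1,1,0).\]
Comparing Gram matrices, we see that $v=\sum x_im_i+\alpha u+\beta w$ satisfies
\begin{equation}\label{dform}
d(v)=|Y(v)|^2+5\alpha^2-2\alpha\beta+10\beta^2.
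\end{equation}
The map $Y$ identifies the span of the $m_i$ with $4\bZ^3\cup\big((2,2,2)+4\bZ^3\big)$. The two cosets correspond to $\sum x_i$ even and odd. Note also that each $m_i$ is congruent to $\varepsilon_1+\varepsilon_2$ modulo $\Lambda$. We obtain two useful families of primitive vectors:
\begin{itemize}
\item For $(\alpha,\beta)=(1,0)$, the vector $Y(v)$ runs through all triples congruent to $(2,1,0)$ or $(0,3,2)$ modulo $4$. We have $v\equiv\varepsilon_1$ in the first case and $v\equiv\varepsilon_2$ in the second.
\item For $(\alpha,\beta)=(0,1)$, the vector $Y(v)$ runs through all triples congruent to $(1,1,0)$ or $(3,3,2)$ modulo $4$.
\end{itemize}

The binary form in (\ref{dform}) equals $4\alpha^2+(\alpha-\beta)^2+9\beta^2$. It is at least $10$ unless $(\alpha,\beta)$ is $(0,0)$ or $(\pm1,0)$. In these two cases a non-zero $v$ has $|Y(v)|^2\geq 12$ and $|Y(v)|^2\geq 5$ respectively. This proves (1).

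Let $d$ be as in (2). By Lemma \ref{threesquares}, the integer $d-5\equiv 5\bmod 8$ is a sum of the squares of three integers. One of these integers is odd, one is $2$ modulo $4$, and one is $0$ modulo $4$. By permuting them and changing a sign, we can make the triple congruent to either $(2,1,0)$ or $(0,3,2)$. The first family then gives (2).

Let $d$ be as in (3). Then $d-10\equiv 2\bmod 4$ is a sum of two odd squares and one even square. If the even entry is $0$ modulo $4$, we choose the signs of the odd entries to obtain $(1,1,0)$. Otherwise we choose them to obtain $(3,3,2)$. The second family gives (3).
\end{proof}

\subsection{Periods of discriminant $10$}\label{discten}

The period points orthogonal to $N$ lie in $\calD_{10}$, where Gushel--Mukai fourfolds are governed by $K3$ surfaces. Let $(S,L)$ be a polarized $K3$ surface of degree $10$. We have $H^2(S^{[2]},\bZ)=H^2(S,\bZ)\oplus\bZ\delta$ with $\delta^2=-2$. The class $\lambda:=L-2\delta$ has square $2$, and its orthogonal complement is isomorphic to $\Lambda(-1)$. We write $\Lambda_S$ for the Hodge structure $\lambda^\perp$, with the sign of the form changed and a Tate twist.

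We say that $(S,L)$ is \textbf{strongly smooth} if $S$ is a smooth quadric section of a smooth threefold $\Gr(2,V_5)\cap\bP^6$. Let $\calL$ be the variety of Lagrangian subspaces of $\bigwedge^3\bC^6$ that contain no decomposable vector. Each $A\in\calL$ defines a double EPW sextic. We use the following known results.

\begin{theorem}[O'Grady, Debarre--Kuznetsov]\label{EPW}
\,
\begin{enumerate}
\item The period map of smooth double EPW sextics extends to a morphism $p:\calL\to\calD$ \cite{OG15}.
\item Every $A\in\calL$ is the Lagrangian of a Gushel--Mukai fourfold $X$ \cite[\S3]{DK18}, and $\wp(X)=p(A)$ \cite[\S5]{DK19}.
\item A strongly smooth surface $S$ determines a Lagrangian $A_S\in\calL$, which varies algebraically with $S$; it is the dual of the Lagrangian of \cite[\S3]{DK18}. For general $S$, the Hilbert square $S^{[2]}$ is a symplectic resolution of the double EPW sextic of $A_S$, and the polarization pulls back to $\lambda$. Thus $p(A_S)$ is the period of $(S^{[2]},\lambda)$ \cite[\S4]{OG13}.
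\end{enumerate}
\end{theorem}

\begin{corollary}\label{fromK3}
Let $(S,L)$ be strongly smooth. Then there is a Gushel--Mukai fourfold $X$ with a Hodge isometry $H^4(X,\bZ)_{van}\cong\Lambda_S$.
\end{corollary}

\begin{proof}
Strongly smooth surfaces form an irreducible family. The point $p(A_S)$ and the period of $\Lambda_S$ define two continuous maps from this family to the quotient of the period domain by $O(\Lambda)$. They agree for general $S$ by (3), hence for all $S$. We conclude by applying (2) to $A_S$.
\end{proof}

We next need a numerical criterion for strong smoothness. Criteria of this kind appear in \cite{GLT} and \cite{Ber}; we prove the direction that we use.

\begin{lemma}\label{strongsmooth}
Let $S$ be a $K3$ surface and $L$ a nef class with $L^2=10$. Suppose that there is no class $D\in\Pic(S)$ for which $(L\cdot D,D^2)$ is one of
\[(0,-2),\quad (1,0),\quad (2,0),\quad (3,0),\quad (4,0),\quad (5,2).\]
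Then $(S,L)$ is strongly smooth.
\end{lemma}

\begin{proof}
There is no bad class, so $L$ is very ample. By the Hodge index theorem and our assumption, a non-zero nef class has degree at least $5$. If its degree is $5$, it is primitive and isotropic, and so it has exactly two independent sections.

We claim that $h^0(A)h^0(B)<7=h^0(L)$ whenever $L=A+B$ with $A,B$ non-zero. We can assume that both are effective. If $h^0(A)=1$, then $h^0(B)\leq 6$, since $L$ has no base points. If both classes move, their moving parts have degree at least $5$. Hence $A$ and $B$ are nef of degree $5$, and the product is $4$.

The claim says that $(S,L)$ is Brill--Noether general. By Mukai \cite{Muk}, a Brill--Noether general $K3$ surface of degree $10$ is a Gushel--Mukai surface $C\Gr\cap\bP^6\cap Q$. Let $\calU$ be the pullback to $S$ of the tautological subbundle on $\Gr(2,V_5)$. It has $c_1(\calU)=-L$ and $c_2(\calU)=2\,\sigma_{1,1}\sigma_1^4=4$.

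Suppose that $(S,L)$ is not strongly smooth. Let $I\subset\bigwedge^2V_5^*$ be the space of linear forms that vanish both on $\bP^6$ and at the vertex of the cone. We show that $I$ contains a skew form of rank $2$. If $\bP^6$ contains the vertex, then $\bP(I)\cong\bP^3$ meets $\Gr(2,V_5^*)$, which has codimension $3$. Otherwise $I$ has dimension $3$, and cuts out a singular threefold in $\Gr(2,V_5)$. Some element of $I$ is then tangent to the Grassmannian, and so has rank $2$.

Let $V_3\subset V_5$ be the kernel of this form. The corresponding hyperplane section is
\[\Sigma=\{V_2\in\Gr(2,V_5)\mid V_2\cap V_3\neq 0\},\]
which is singular along $\Gr(2,V_3)$. The smooth surface $S$ is a complete intersection of four Cartier divisors in the cone over $\Sigma$, so it avoids the singular locus of that cone. Therefore the map $\calU\to (V_5/V_3)\otimes\calO_S$ has rank $1$ everywhere. Its image $\calO_S(-D)$ is pulled back from $\bP(V_5/V_3)\cong\bP^1$, so $D^2=0$. Finally $4=c_2(\calU)=D\cdot(L-D)=L\cdot D$, which contradicts our assumption.
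\end{proof}

\begin{proposition}\label{surjective}
Consider a point of the period domain of $\Lambda$, and let $N'\subset\Lambda^*$ be its lattice of Hodge classes. Suppose that $N'$ contains a vector of discriminant $10$, and none of discriminant $2$, $4$ or $8$. Then this Hodge structure is isometric to $H^4(X,\bZ)_{van}$ for a Gushel--Mukai fourfold $X$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the $K3$ lattice, $L\in\Gamma$ a class of square $10$, and $\lambda=L-2\delta\in\Gamma\oplus\bZ\delta$. For $D\in\Gamma$ and $t\in\bZ$, let $v(D,t)$ be the orthogonal projection of $D-\frac t2\delta$ to $\lambda^\perp\otimes\bQ$. It belongs to the dual of $\lambda^\perp$. Identifying $\lambda^\perp(-1)$ with $\Lambda$, we compute
\begin{equation}\label{dv}
d(v(D,t))=2(L\cdot D-2t)^2+2t^2-4D^2.
\end{equation}
In particular $v(0,1)$ has discriminant $10$.

A vector of discriminant $10$ in $\Lambda^*$ is primitive, and congruent to $\varepsilon_1$ or $\varepsilon_2$. By Lemma \ref{eichler}, and since an isometry exchanges $e_1$ and $e_2$, all such vectors lie in one orbit of $O(\Lambda)$. We can thus choose the identification so that $v(0,1)\in N'$. The period is then orthogonal to both $L$ and $\delta$, and lies in $\Gamma\otimes\bC$. By the surjectivity of the period map for $K3$ surfaces, our Hodge structure is $\Lambda_S$ for a $K3$ surface $S$ on which $L$ is nef.

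Suppose that $D\in\Pic(S)$ is one of the classes excluded in Lemma \ref{strongsmooth}. Then $v(D,t)\in N'$ for all $t$, and (\ref{dv}) gives the following values:
\[\begin{array}{c|cccccc}
(L\cdot D,D^2)&(0,-2)&(1,0)&(2,0)&(3,0)&(4,0)&(5,2)\\ \hline
t&0&0&1&1&2&2\\
d(v(D,t))&8&2&2&4&8&2
\end{array}\]
Each contradicts the hypothesis on $N'$. Hence $(S,L)$ is strongly smooth, and we conclude by Corollary \ref{fromK3}.
\end{proof}

\subsection{Proof of Theorem \ref{mainGM}}\label{proofGM}

The lattice $N$ is saturated and positive definite, and its orthogonal complement has signature $(15,2)$. A very general period point orthogonal to $N$ therefore has lattice of Hodge classes equal to $N$. By Proposition \ref{universalN}, it satisfies the hypotheses of Proposition \ref{surjective}. We obtain a Gushel--Mukai fourfold $X$ and an isometry $H^4(X,\bZ)_{van}\cong\Lambda$ identifying $N(X)$ with $N$. By parts (2) and (3) of Proposition \ref{universalN}, $X$ is Noether--Lefschetz maximal.

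The local period map is a submersion. The deformations of $X$ along which $N$ remains Hodge thus have codimension $5$, and they are all maximal. This gives a family of dimension $19$.

Conversely, if $X'$ is maximal, then the form $d$ on $N(X')$ primitively represents $8k$ for all $k\geq 2$. By Lemma \ref{lowrank}, $N(X')$ has rank at least $4$. The maximal locus therefore has codimension at least $4$, and dimension at most $20$. \qed

\appendix
\section{Quadratic Forms}\label{appendix}

\subsection{Orbits of vectors}

\begin{lemma}[Eichler's criterion, {\cite[Proposition 3.3]{GHS}}]\label{eichler}
Let $M$ be an even lattice containing $U^2$. Let $v,v'$ be primitive vectors of $M^*$ with the same square and the same class in $M^*/M$. Then $v'=g(v)$ for an isometry $g$ of $M$ acting trivially on $M^*/M$.
\end{lemma}

\subsection{Ternary forms}

\begin{lemma}[Legendre, Gauss]\label{threesquares}
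Every positive integer congruent to $1$ or $2$ modulo $4$ can be written as $A^2+B^2+C^2$ with $\gcd(A,B,C)=1$.
\end{lemma}

\begin{lemma}\label{eisenstein}
Every positive integer $m\equiv 2\bmod 3$ is primitively represented by the form $|\alpha|^2+z^2$ on $\bZ[\omega]\oplus\bZ$.
\end{lemma}

\begin{proof}
We first work over $\bZ_p$. For $p\neq 3$, every unit of $\bZ_p$ is a norm from $\bZ[\omega]\otimes\bZ_p$, and one of $m$ and $m-1$ is a unit. For $p=3$, the unit $m-1$ is a square. In each case we obtain a primitive representation with $z\in\{0,1\}$.

An integer that is primitively represented everywhere locally is primitively represented by some lattice in the genus \cite[Chapter 9]{Cas}. It remains to see that $A_2\oplus A_1$ is the only even positive definite lattice of rank $3$ and determinant $6$. By reduction theory, such a lattice has a basis in which the product of the three diagonal entries is at most twice the determinant. These entries are even, so they all equal $2$. The lattice is then a root lattice, and the determinant excludes $A_3$ and $A_1^3$.
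\end{proof}

\begin{lemma}\label{lowrank}
Let $f$ be a positive definite integral quadratic form, and $c$ a positive integer. If $f$ primitively represents $ck$ for every $k\geq 2$, then $f$ has rank at least $4$.
\end{lemma}

\begin{proof}
Suppose not. Adding squares of new variables, we can assume that the rank is $3$. The conic $f=0$ has no real point, so by Hilbert reciprocity it has no $\bQ_p$-point for some prime $p$. The primitive vectors of $\bZ_p^3$ form a compact set on which $f$ does not vanish. The $p$-adic valuation of $f$ is therefore bounded on this set, and $f$ cannot primitively represent $cp^r$ for large $r$.
\end{proof}

\end{document}
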